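\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathcal F}
\newcommand{\1}{\mathbf1}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Fourier asymptotics of critical chaos: a short proof]
{A short proof of the Fourier asymptotics of critical Gaussian
multiplicative chaos on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

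\begin{abstract}
Cai, Chen, Fang and Guo recently proved two theorems on the Fourier
coefficients of critical Gaussian multiplicative chaos on the circle, valid
for every logarithmic covariance with a smooth remainder. After
multiplication by $\sqrt{\log n}$, neighboring coefficients converge stably
to those of a conditionally $1$-stable noise, and an integral test decides
the almost-sure envelope of the whole sequence. We give a short proof of
both theorems in full generality. Translation invariance of the fine chaos
makes the local pieces of a coefficient almost isotropic, so that no
centering has to be computed, and a two-point estimate replaces the modulus
of each piece by its mass. The divergent half of the integral test is
reduced by Fej\'er's kernel to the recurrence of heavy arcs. The only facts
about chaos that we quote are its construction and Wong's tail theorem.
\end{abstract}
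\maketitle

\section{Introduction}

\subsection{Fourier coefficients at criticality}

Critical Gaussian multiplicative chaos has no atoms, but it lives on a set
of dimension zero. Its Fourier coefficients therefore cannot decay like a
power. Cai, Chen, Fang and Guo \cite{CCFG} found both their limit law and
their almost-sure envelope. This paper gives a simpler proof of these two
results.

Let $\T=\R/2\pi\Z$, with arc length $dx$ and arc distance $|x-y|$. A
symmetric function $g\in C^\infty(\T^2;\R)$ is \emph{admissible} if
\[
 K_g(x,y)=-\log|e^{ix}-e^{iy}|+g(x,y)
\]
is the covariance of a centered real Gaussian distribution $X^g$. Convolve
$X^g$ at scale $\varepsilon$ with a smooth compactly supported probability
density to obtain $X^g_\varepsilon$. The critical chaos is the weak limit
in probability
\begin{equation}\label{eq:chaos}
 M_g(dx)=\lim_{\varepsilon\to0}\sqrt{\log(1/\varepsilon)}\,
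 e^{\sqrt2X^g_\varepsilon(x)-\E X^g_\varepsilon(x)^2}\,dx .
\end{equation}
We write $e_n(x)=e^{inx}$, $\nu(f)=\int f\,d\nu$,
$\widehat\nu(n)=\nu(e_n)$, and
\[
 C_{g,n}=\widehat{M_g}(n),\quad a_n=\sqrt{\log(2+|n|)},\quad
 \vartheta_n=\log\log(e^e+|n|),\quad \kappa=1/\sqrt\pi .
\]

\subsection{Main results}

Throughout, $g$ is an arbitrary fixed admissible function. Let
$(\mathcal Z_{g,j})_{j\in\Z}$ be complex random variables on an enlarged
probability space such that, for finitely supported $(\xi_j)$,
\begin{equation}\label{eq:limit}
 \E\Big[\exp\Big(i\Re\sum_j\overline{\xi_j}\mathcal Z_{g,j}\Big)
 \Bigm|X^g\Big]
 =\exp\Big(-\kappa\int_\T\Big|\sum_j\overline{\xi_j}e_j\Big|\,dM_g\Big).
\end{equation}
Given $X^g$, these are the Fourier coefficients of an isotropic $1$-stable
noise $\mathcal S_{M_g}$ with control measure $\kappa M_g$. The next three
statements are due to \cite{CCFG}.

\begin{mainthm}[Stable limit]\label{thm:A}
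Let $J\subset\Z$ be finite, let $\Phi:\mathbb C^J\to\R$ be bounded and
continuous, and let $\Xi$ be a bounded $\sigma(X^g)$-measurable variable.
Then, as $n\to\infty$,
\[
 \E\big[\Xi\,\Phi\big((a_{n+j}C_{g,n+j})_{j\in J}\big)\big]
 \longrightarrow\E\big[\Xi\,\Phi\big((\mathcal Z_{g,j})_{j\in J}\big)\big].
\]
In other words, these vectors converge stably with respect to $\sigma(X^g)$.
\end{mainthm}

\begin{corollary}[Functional limit]\label{cor:functional}
For each $s>1$, the distributions $a_ne_nM_g$ converge to
$\mathcal S_{M_g}$ in $H^{-s}(\T)$, stably with respect to $\sigma(X^g)$.
\end{corollary}

\begin{mainthm}[Integral test]\label{thm:B}
Consider a deterministic $C^1$ function $H:[1,\infty)\to(0,\infty)$ such
that $H(x)\ge x$ and $0\le xH'(x)/H(x)\le A_H$ for all large $x$, where
$A_H$ is a constant. With probability one,
\[
 \limsup_{|n|\to\infty}\frac{a_n|C_{g,n}|}{H(\vartheta_n)}=
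 \begin{cases}
 0&\text{if }\int^\infty dx/H(x)<\infty,\\
 \infty&\text{if }\int^\infty dx/H(x)=\infty .
 \end{cases}
\]
This remains true for $C_{g,n}/M_g(\T)$, and it holds simultaneously for
any countable set of such functions $H$.
\end{mainthm}

The paper \cite{CCFG} also contains a supplementary approximation on slowly
growing windows of frequencies, which we do not treat.

\subsection{Relation to earlier work}

The study of these coefficients on the circle began with Garban and Vargas
\cite{GV}, in the subcritical phase. At criticality, Arguin and Hamdan
\cite{AH} obtained logarithmic decay in probability on an interval, and
almost-sure decay on the circle was proved in \cite{Rajchman}. For
star-scale invariant fields, Wong \cite[Theorem 1.8]{WongPV} proved
tightness at the scale $(\log n)^{-1/2}$ and the almost-sure bound
$(\log n)^{-1/2+\varepsilon}$.

As far as we know, the only previous proof of Theorems \ref{thm:A} and
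\ref{thm:B} is that of \cite{CCFG}. It splits a coefficient into cells and
estimates the conditional mean of the truncated cell sum, which is delicate
at stable index one. It also uses estimates under a rooted Bessel law, a
rate in the Seneta--Heyde theorem, a marked Poisson approximation, and a
finite-time approximation of rare excursions. None of these steps is needed
here, and we use no lemma from \cite{CCFG,Rajchman,WongPV}.

Two results are quoted: the construction of critical chaos, and Wong's 2019
theorem on the tail of its mass \cite{Wong}. Both are also inputs of
\cite{CCFG}. We use the tail theorem with its exact constant, whereas
\cite{CCFG} takes from \cite{Wong} the resulting upper bound and a
mixed-moment lemma. The tail theorem concerns one fixed positive weight and
gives no information on oscillation or centering.

Several ideas below are borrowed. Shifting the fine chaos to produce random
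phases is the device by which Wong proves tightness
\cite[Remark 1.11]{WongPV}. The same paper uses the tail theorem and
H\"older norms on cells to find the limit of power variations. The
auxiliary circle field, the independence of its value and slope, and the
use of Bernstein's inequality on a block of frequencies come from
\cite{Rajchman}. Our Section \ref{sec:upper} follows the outline of
\cite[Section 6]{CCFG}, apart from the treatment of the centers. The
covariance comparison is that of \cite[Lemma 8.1]{CCFG}; see also
\cite{JSW}. Two-point bounds below a barrier are standard \cite{Lacoin,AH},
as are blocks separated by gaps \cite{MRV}. The recurrence of heavy arcs
parallels results of A\"{\i}d\'ekon and Shi \cite{AS} and Hu \cite{Hu} on
the minimum of a branching random walk.

\subsection{Proof strategy}

We work with a star-scale invariant field and condition on it at a single
time $t$, slightly before $\log n$. Apart from small gaps, the $n$th
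coefficient is then a sum of independent terms $V_b$, indexed by blocks of
length of order $e^{-t}$. A translation of the fine chaos by $\theta/n$
rotates $V_b$ by the angle $\theta$ and hardly changes the coarse weight.
The characteristic function of $V_b$ is therefore close to
$\E J_0(\lambda|V_b|)$, where $J_0$ is the Bessel function.

The first new observation is that $|V_b|$ may be replaced by the mass $U_b$
of the block. Cancellation inside a block requires two points at a distance
between $1/n$ and $e^{-t}$. There are only $O(\log t)$ such scales, and each
contributes $O(t^{-3/2})$ to the second moment. Their total is negligible
against the squared normalization $1/t$. Theorem \ref{thm:A} then follows
from the tail of $U_b$.

The same symmetry disposes of the centers in the convergent half of
Theorem \ref{thm:B}. For the divergent half, the second new observation is
that we need not know which coefficient is large. By positivity of
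Fej\'er's kernel, an arc of length $1/m$ and mass $\eta\gg m^{-1/2}$ forces
a coefficient of order at least $\eta$ at some frequency between about
$\sqrt m$ and $m$. A second-moment Borel--Cantelli argument shows that
heavy arcs recur.

\subsection{Organization}

Section \ref{sec:model} states the quoted results, Section \ref{sec:cells}
proves the moment and cell estimates, and Section \ref{sec:phase} contains
the symmetry argument. Sections \ref{sec:stable}--\ref{sec:lower} treat the
stable limit and the two integral classes for the auxiliary measure.
Section \ref{sec:transfer} passes to $M_g$.

\section{Construction, tails and localization}\label{sec:model}

\subsection{The field on the line}

Choose an even, nonnegative, positive definite $k\in C^\infty(\R)$ that
vanishes outside $(-1,1)$ and has $k(0)=1$. Let $X_t(x)$ be the centered
Gaussian field, continuous in $(t,x)$ and smooth in $x$, with
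\begin{equation}\label{eq:cov}
 \E X_s(x)X_t(y)=\int_0^{s\wedge t}k(e^a|x-y|)\,da ,
\end{equation}
and put $w_t=e^{\sqrt2X_t-t}$. The distribution $X_\infty=\lim_tX_t$ has
covariance
\begin{equation}\label{eq:star}
 K_*(x,y)=\log\frac1{|x-y|}+\int_{|x-y|}^1\frac{k(v)-1}{v}\,dv .
\end{equation}
The last term is smooth in $(x,y)$, since its integrand is smooth and odd.

\begin{theorem}[Construction]\label{thm:construction}
The measures $\sqrt t\,w_t\,dx$ on $\R$ converge vaguely in probability to
a Radon measure $D$ with full support and no atoms. The approximations
\eqref{eq:chaos} built from $X_\infty$ converge in probability to the same
measure. Moreover, $\sup_{t\ge0,\,|x|\le R}(X_t(x)-\sqrt2t)<\infty$ almost
surely for every $R$.
\end{theorem}

This is due to \cite{DRSV,SH,JS}. A self-contained account is
\cite[Section 1 and Proposition 2.4]{Lacoin}. The law of $D$ is
translation invariant.

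\begin{theorem}[Tail {\cite[Theorem 1.2]{Wong}}]\label{thm:tail}
If $h\ge0$ is continuous on a compact interval $A$, then
\[
 \lim_{r\to\infty}r\,\Prob\Big(\int_Ah\,dD>r\Big)=\kappa\int_Ah(v)\,dv .
\]
\end{theorem}

Wong assumes that the regular part of the covariance is a difference of
covariances of continuous fields. This holds for \eqref{eq:star} by
\cite[Lemma 2.3]{Wong}.

\subsection{The auxiliary measure on the circle}

From now on $X_t$ denotes the field on $\T$ with covariance \eqref{eq:cov}.
This is the periodization of the covariance on $\R$, and the two fields
have the same law on arcs of length $\pi$. By a partition of unity,
Theorem \ref{thm:construction} holds on $\T$. We call the limit $\mu$.

Let $\F_t=\sigma(X_s:s\le t)$, let $\Prob_t$ and $\E_t$ denote conditioning
on $\F_t$, and put $\rho=e^{-t}$. Then $\mu=w_t\mu^{(t)}$, where
$\mu^{(t)}$ is the critical chaos of $(X_{t+s}-X_t)_{s\ge0}$. By
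\eqref{eq:cov}:
\begin{enumerate}
\item[(P1)] $\mu^{(t)}$ is independent of $\F_t$, and its restrictions to
closed arcs at mutual distance at least $\rho$ are independent;
\item[(P2)] on an arc of length at most $\pi$, in the coordinate
$v=(x-y)/\rho$, the measure $\mu^{(t)}$ has the law of $\rho D$.
\end{enumerate}

For $\beta>0$ define
\[
 R_t(x)=\beta+\sqrt2t-X_t(x),\qquad
 I_t(x)=\1_{\{R_s(x)>0\text{ for all }s\le t\}},
\]
and the events $E_{\beta,t}=\{I_t\equiv1\}\in\F_t$ and
$E_\beta=\bigcap_tE_{\beta,t}$. Theorem \ref{thm:construction} gives
$\Prob(E_\beta)\to1$ as $\beta\to\infty$. Tightness and convergence may
therefore be checked on each $E_\beta$. Constants $C$ may depend on $k$ and
on fixed parameters such as $\beta$, but not on times, frequencies or
thresholds.

\section{Coarse-measure and cell estimates}\label{sec:cells}

\subsection{Moments of the coarse field}

One density controls both the size and the regularity of $w_t$. With a
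prime denoting $\partial_x$, put
\[
 \omega_t=w_t\big(1+e^{-2t}(X_t')^2\big),\qquad
 \Omega_t(A)=\int_A\omega_t\,dx,\qquad \Omega_t=\Omega_t(\T).
\]

\begin{lemma}\label{lem:moments}
At each point of $\T$, for $0\le s\le t$,
\begin{equation}\label{eq:one}
 \E_s[I_t\omega_t]\le
 C\,\frac{(1+R_s)I_sw_s}{\sqrt{1+t-s}}\,\big(1+e^{-2t}(X_s')^2\big).
\end{equation}
If $|x-y|\le1$ and $s=t\wedge\log(1/|x-y|)$, then
\begin{equation}\label{eq:two}
 \E\big[(I_t\omega_t)(x)\,(I_t\omega_t)(y)\big]
 \le\frac{Ce^s}{(1+s)^{3/2}(1+t-s)} .
\end{equation}
\end{lemma}

\begin{proof}
Since $k'(0)=0$, the processes $(X_t(x))_t$ and $(X_t'(x))_t$ are
independent. Their increments after time $s$ are independent of $\F_s$, and
$\E X_t'(x)^2\le Ce^{2t}$. Under the tilt by $w_t(x)$, the process $R(x)$
is a Brownian motion started at $\beta$. A Brownian motion started at $r>0$
stays positive for a time $u$ with probability at most
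$\min(1,r/\sqrt u)\le C(1+r)/\sqrt{1+u}$. This proves \eqref{eq:one}.

In \eqref{eq:two} the two factors are independent given $\F_s$, because
either $s=t$ or $|x-y|=e^{-s}$. By \eqref{eq:one}, Cauchy--Schwarz and the
independence of $X_s'$, the left side is at most
$C(1+t-s)^{-1}\E[(1+R_s)^2I_sw_s^2]$. This expectation is bounded for
$s\le1$. For $s\ge1$, use one factor $w_s$ as a tilt and write the other as
$e^{s+\sqrt2(\beta-R_s)}$. By reflection, the density of the Brownian motion
killed at zero is at most $C\beta rs^{-3/2}$ at the point $r$. Hence
\[
 \E[(1+R_s)^2I_sw_s^2]\le
 Ce^ss^{-3/2}\int_0^\infty r(1+r)^2e^{-\sqrt2r}\,dr .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:coarse}
Let $t\ge2$.
\begin{enumerate}
\item[(i)] $\E[\1_{E_{\beta,t}}\Omega_t(A)]\le C|A|\,t^{-1/2}$ for Borel
sets $A\subset\T$.
\item[(ii)] For disjoint arcs $A_b$ of length at most $e^{-t/2}$,
\[
 \E\Big[\1_{E_\beta}\sum_b\Omega_t(A_b)^2\Big]\le Ct^{-3/2}\log t .
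\]
\item[(iii)] For $1/n\le\delta<1$,
\[
 \E\Big[\1_{E_\beta}\iint_{|x-y|<\delta}
 \min(1,n^2|x-y|^2)\,\mu(dx)\mu(dy)\Big]
 \le C\,\frac{1+\log(n\delta)}{(\log(1/\delta))^{3/2}} .
\]
\item[(iv)] If $t_j\asymp2^j$, then $\sup_j\sqrt{t_j}\,\Omega_{t_j}<\infty$
almost surely.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) is \eqref{eq:one} with $s=0$. Integrating \eqref{eq:two} gives
\begin{equation}\label{eq:near}
\begin{split}
 &\iint_{|x-y|\le e^{-t/2}}\E[(I_t\omega_t)(x)(I_t\omega_t)(y)]\,dx\,dy\\
 &\qquad\le Ct^{-3/2}\Big(1+\int_{t/2}^t\frac{ds}{1+t-s}\Big)
 \le Ct^{-3/2}\log t ,
\end{split}
\end{equation}
which implies (ii).

Let $\varphi\ge0$ be continuous with compact support in $\{0<|x-y|<1\}$.
Multiply \eqref{eq:two} by $t\varphi$, integrate, and let $t\to\infty$.
Since $w_t\le\omega_t$, Fatou's lemma gives
\[
 \E\Big[\1_{E_\beta}\iint\varphi\,d\mu\,d\mu\Big]\le
 C\iint\frac{\varphi(x,y)\,dx\,dy}{|x-y|\,(\log(1/|x-y|))^{3/2}} .
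\]
The integrand in (iii), cut off to $|x-y|<\delta$, is an increasing limit
of such functions. As
$\int_0^\delta\min(1,n^2r^2)\,dr/r=\frac12+\log(n\delta)$, part (iii)
follows.

For (iv), let $Z_t=\sqrt t\int I_t\omega_t\,dx$, which equals
$\sqrt t\,\Omega_t$ on $E_\beta$, and take $s=t/2$. Given $\F_s$, the values
of $I_t\omega_t$ at points more than $e^{-s}$ apart are independent. Thus
\eqref{eq:near} gives $\E(Z_t-\E_sZ_t)^2\le Ct^{-1/2}\log t$, which is
summable along $(t_j)$. Next, \eqref{eq:one} gives
\[
 \E_sZ_t\le C\int(1+R_s)I_sw_s\,dx
 +Ce^{-2t}\int(1+R_s)I_sw_s(X_s')^2\,dx .
\]
By the Brownian description of $R$ under the tilt, the first integral is a
nonnegative supermartingale in $s$. It is therefore almost surely bounded
along $s=t_j/2$. The second term has mean at most $Ce^{-t}$, which is again
summable.
\end{proof}

\subsection{Separated cells}

Fix an integer $\ell\ge2$ and let $t$ be large. An \emph{$\ell$-family} at
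time $t$ is a collection of deterministic functions $\psi_b:\T\to\mathbb C$
with $|\psi_b|\le1$ and Lipschitz constant at most $2/\rho$, supported in
arcs $A_b=[y_b,y_b+\ell\rho]$ at mutual distance at least $\rho$.

The basic example is the following. If $m=2\pi e^t$ is an integer, the
\emph{tents}
\[
 \chi_l(x)=(1-|x-l\rho|/\rho)_+,\qquad l\in\Z/m\Z,
\]
sum to one. If $K\ge3$ divides $m$, the tents in each residue class modulo
$K$ form a $2$-family.

For an $\ell$-family and a frequency $n$, put
\[
 U_b=\mu(|\psi_b|),\qquad V_b=\mu(\psi_be_n),\qquad c_b=\Omega_t(A_b).
\]
Let $h_b(v)=\rho\,c_b^{-1}(w_t\psi_b)(y_b+\rho v)$ on $[0,\ell]$, and
$h_b=0$ elsewhere on $\R$. By (P1) and (P2), the pairs $(U_b,V_b)$ are
independent under $\Prob_t$, and
\begin{equation}\label{eq:scaling}
 U_b\overset{d}{=}c_bD(|h_b|),\qquad
 V_b\overset{d}{=}c_be^{iny_b}D(h_be_{n\rho}),
\end{equation}
with $D$ independent of $\F_t$.

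\begin{lemma}\label{lem:cell}
We have $|h_b|\le2$ and $|h_b(v)-h_b(v')|\le6|v-v'|^{1/2}$. There is a
bounded nonincreasing function $\delta_\ell$, depending only on $k$ and
$\ell$ and tending to zero at infinity, such that for all $r>0$
\begin{gather}
 \Big|r\,\Prob_t(U_b>r)-\kappa\int|\psi_b|w_t\,dx\Big|
 \le c_b\,\delta_\ell(r/c_b),\label{eq:sharp}\\
 \Prob_t(U_b>r)\le Cc_b/r,\qquad
 \E_t[\min(U_b,r)^2]\le Cc_br .\label{eq:weak}
\end{gather}
\end{lemma}

\begin{proof}
Since $w_t'=\sqrt2X_t'w_t$ and $|A_b|\ge\rho$,
\[
 \rho\sup_{A_b}w_t\le\int_{A_b}(w_t+\rho|w_t'|)\,dx\le2c_b .
\]
For $x,x'\in A_b$, Cauchy--Schwarz then gives
\[
 \rho|w_t(x)-w_t(x')|\le\Big(2c_b|x-x'|\sup_{A_b}w_t\Big)^{1/2}
 \le2c_b(|x-x'|/\rho)^{1/2}.
\]
The bounds on $h_b$ follow. They define a compact subset of $C[0,\ell]$.
For each $\varepsilon>0$ there is therefore a fixed finite set of continuous
functions $u\ge0$ such that every possible $|h_b|$ lies between some
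$(u-\varepsilon)_+$ and $u+\varepsilon$. Hence Theorem \ref{thm:tail} holds
uniformly over these weights. It also gives
$\sup_rr\,\Prob(D[0,\ell]>r)<\infty$. With \eqref{eq:scaling}, this proves
\eqref{eq:sharp} and the first bound in \eqref{eq:weak}. The second follows
by integration.
\end{proof}

\section{Random phases}\label{sec:phase}

Let $J_0(r)=\frac1{2\pi}\int_0^{2\pi}e^{ir\cos\theta}\,d\theta$ and
$J_1=-J_0'$. We recall that, for $r>0$,
\begin{equation}\label{eq:bessel}
 |J_0(r)|\le1,\qquad |J_1(r)|\le\min(r/2,\,Cr^{-1/2}),\qquad
 \int_0^\infty\frac{J_1(v)}v\,dv=1 .
\end{equation}

\begin{proposition}\label{prop:phase}
Take an $\ell$-family at a large time $t$, let $n\ge t^4e^t$, and put
$c=\sum_bc_b$. For all $\lambda,r>0$,
\begin{gather}
 \Big|\E_t\exp\Big(i\lambda\Re\sum_bV_b\Big)
 -\E_t\prod_bJ_0(\lambda|V_b|)\Big|
 \le C\Big(\frac{\lambda c}t+e^{-t}\Big),\label{eq:phase}\\
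 \Prob_t\Big(\Big|\sum_bV_b\Big|>r\Big)
 \le C\Big(\frac cr+e^{-t}\Big).\label{eq:sum}
\end{gather}
In particular, if $2\pi e^t\in3\N$, then
\begin{equation}\label{eq:coefficient}
 \Prob_t(|\widehat\mu(n)|>r)\le C(\Omega_t/r+e^{-t}).
\end{equation}
\end{proposition}

\begin{proof}
Put $N=n\rho\ge t^4$ and $D_*=D[-1,\ell]$, and let $\theta\in[0,2\pi]$.
Translation invariance of $D$ gives
\[
 D(h_be_N)\overset{d}{=}e^{i\theta}D\big(h_b(\cdot+\theta/N)\,e_N\big).
\]
By Lemma \ref{lem:cell}, the right side differs from $e^{i\theta}D(h_be_N)$
by at most $Ct^{-2}D_*$. Apply \eqref{eq:scaling} and average over $\theta$.
Since $\Prob(D_*>r)\le C/r$,
\begin{align*}
 \big|\E_te^{i\lambda\Re V_b}-\E_tJ_0(\lambda|V_b|)\big|
 &\le C\lambda c_bt^{-2}\,\E\min(D_*,e^{2t})+2\Prob(D_*>e^{2t})\\
 &\le C(\lambda c_b/t+e^{-2t}).
\end{align*}
There are at most $2\pi e^t$ indices, the $V_b$ are conditionally
independent, and all factors have modulus at most one. Summing over $b$
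proves \eqref{eq:phase}.

Since $|V_b|\le U_b$, the bounds \eqref{eq:bessel} and \eqref{eq:weak} give
\[
 1-\E_tJ_0(\lambda|V_b|)\le\E_t\min(2,\lambda^2U_b^2)\le C\lambda c_b .
\]
So $S=\Re\sum_bV_b$ satisfies $1-\E_t\cos\lambda S\le C(\lambda c+e^{-t})$.
The usual truncation inequality yields
\[
 \Prob_t(|S|>r)\le r\int_0^{2/r}(1-\E_t\cos\lambda S)\,d\lambda
 \le C(c/r+e^{-t}).
\]
Replacing $\psi_b$ by $-i\psi_b$ treats the imaginary part and proves
\eqref{eq:sum}. For \eqref{eq:coefficient}, split the tents into their three
residue classes modulo $3$.
\end{proof}

\section{Stable Fourier limits}\label{sec:stable}

Put $T_n(f)=a_n\mu(fe_n)$. In this section $\Xi$ is any bounded random
variable, possibly defined on an extension of the probability space.

\subsection{Deterministic test functions}

\begin{proposition}\label{prop:stable}
For every trigonometric polynomial $f$,
\begin{equation}\label{eq:stable}
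 \E\big[\Xi\,e^{i\Re T_n(f)}\big]\longrightarrow
 \E\big[\Xi\,e^{-\kappa\mu(|f|)}\big].
\end{equation}
\end{proposition}

\begin{proof}
Write $f=\xi f_0$ with $\xi>0$ and $|f_0|\le1$, and put $\lambda=\xi a_n$.
Fix an integer $K\ge3$. Let $t$ be the largest time with $t^4e^t\le n$ and
$m=2\pi e^t\in K\N$. Then $n\rho\sim t^4$ and $a_n\sim\sqrt t$. Define
\[
 \phi_b=\chi_{bK+2}+\dots+\chi_{bK+K-1}\quad(0\le b<m/K),\qquad
 \gamma=1-\sum_b\phi_b .
\]
For large $n$ the functions $\psi_b=f_0\phi_b$ form a $(K-1)$-family, and
$T_n((1-\gamma)f)=\lambda\sum_bV_b$. We write $\approx$ between random
variables whose difference tends to zero in probability.
Proposition \ref{prop:coarse}(i),(ii) shows that
\begin{equation}\label{eq:small}
 \lambda\Omega_t\ \text{is tight},\qquad \sum_b(\lambda c_b)^2\approx0 .
\end{equation}

\emph{Step 1: from phases to masses.}
By \eqref{eq:phase} and \eqref{eq:small},
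\[
 \E_te^{i\Re T_n((1-\gamma)f)}\approx\E_t\prod_bJ_0(\lambda|V_b|).
\]
Since $|J_1(r)|\le r/2$,
\begin{equation}\label{eq:compare}
 \Big|\prod_bJ_0(\lambda|V_b|)-\prod_bJ_0(\lambda U_b)\Big|
 \le\frac{\lambda^2}4\sum_b\big(U_b^2-|V_b|^2\big).
\end{equation}
Put $z=f_0e_n$. Then
\[
 U_b^2-|V_b|^2=\iint\phi_b(x)\phi_b(y)
 \Big(|z(x)z(y)|-\Re z(x)\overline{z(y)}\Big)\,\mu(dx)\mu(dy).
\]
For large $n$ the bracket is at most
$\frac12|z(x)-z(y)|^2\le2\min(1,n^2|x-y|^2)$. Also
$\sum_b\phi_b(x)\phi_b(y)\le\1_{\{|x-y|<K\rho\}}$. By
Proposition \ref{prop:coarse}(iii), the right side of \eqref{eq:compare} has
expectation $O(t^{-1/2}\log t)$ on $E_\beta$. The left side is bounded, so
it tends to zero in $L^1$. Therefore
\[
 \E_te^{i\Re T_n((1-\gamma)f)}\approx\prod_b(1-q_b),\qquad
 q_b=1-\E_tJ_0(\lambda U_b).
\]

\emph{Step 2: the product.}
We have $q_b=\int_0^\infty J_1(r)\,\Prob_t(U_b>r/\lambda)\,dr$, and
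$|J_1(r)|/r$ is integrable. Thus $0\le q_b\le C\lambda c_b$, and
\eqref{eq:sharp} and \eqref{eq:bessel} give
\[
 \sum_b\Big|q_b-\kappa\lambda\int|\psi_b|w_t\,dx\Big|
 \le\lambda\Omega_t\int_0^\infty\frac{|J_1(r)|}r\,
 \delta_{K-1}\Big(\frac r{\lambda\max_bc_b}\Big)\,dr .
\]
The right side tends to zero in probability by \eqref{eq:small} and
dominated convergence. Moreover
$|\prod_b(1-q_b)-e^{-\sum_bq_b}|\le\sum_bq_b^2\approx0$. Consequently
\begin{equation}\label{eq:blocks}
 \E_te^{i\Re T_n((1-\gamma)f)}\approx
 \exp\Big(-\kappa a_n\int(1-\gamma)|f|w_t\,dx\Big).
\end{equation}

\emph{Step 3: the gaps.}
The function $\gamma f_0$ is the sum of two $2$-families, and its support
has length at most $6\pi/K$. By \eqref{eq:sum} and
Proposition \ref{prop:coarse}(i),
\begin{gather*}
 \Prob\big(E_{\beta,t},\ |T_n(\gamma f)|>K^{-1/2}\big)
 \le C(K^{-1/2}+e^{-t}),\\
 \E\Big[\1_{E_{\beta,t}}\,a_n\int\gamma|f|w_t\,dx\Big]\le C/K
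\end{gather*}
for large $n$. Here $C$ does not depend on $K$, since $\ell=2$. We also have
$a_n\int|f|w_t\,dx\approx\mu(|f|)$ by the definition of $\mu$. So
\eqref{eq:blocks} gives
\[
 \limsup_{n\to\infty}\E\big|\E_te^{i\Re T_n(f)}-e^{-\kappa\mu(|f|)}\big|
 \le CK^{-1/2}+2\Prob(E_\beta^c).
\]
In \eqref{eq:stable} we may replace $\Xi$ by $\E[\Xi\mid\F_\infty]$, and
then by $\E_t\Xi$ at a cost $o(1)$, by martingale convergence. The two sides
of \eqref{eq:stable} thus differ in the limit by at most $\|\Xi\|_\infty$
times the last bound. Let $K\to\infty$ and then $\beta\to\infty$.
\end{proof}

\subsection{Random test functions}

On $H^{-s}(\T)$ we use the norm
$\|T\|_{-s}^2=\sum_j(1+|j|)^{-2s}|T(e_j)|^2$.

\begin{proposition}\label{prop:random}
For every $s>1$ the variables $\|T_n\|_{-s}$ are tight, and
\eqref{eq:stable} holds for every random element $f$ of $H^s(\T)$.
\end{proposition}

\begin{proof}
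Use \eqref{eq:coefficient} with $2\pi e^t=3\lfloor\sqrt n\rfloor$, and then
Proposition \ref{prop:coarse}(i). For large $n$ and $|j|\le n^{1/4}$ this
gives $\Prob(E_\beta,\,|T_n(e_j)|>r)\le C(r^{-1}+n^{-1/2})$ for all $r>0$.
Integrating, we obtain for $\varepsilon>0$
\[
 \E\big[\1_{E_\beta}\min\big(1,\varepsilon^2(1+|j|)^{-2s}|T_n(e_j)|^2\big)\big]
 \le C\big(\varepsilon(1+|j|)^{-s}+n^{-1/2}\big).
\]
The indices $|j|>n^{1/4}$ contribute at most $Ca_n^2\mu(\T)^2n^{-1/4}$ to
$\|T_n\|_{-s}^2$, and this tends to zero. Summing over the other indices,
\[
 \limsup_{n\to\infty}
 \E\big[\1_{E_\beta}\min(1,\varepsilon^2\|T_n\|_{-s}^2)\big]
 \le C\varepsilon ,
\]
which proves tightness.

If $f$ takes finitely many values, all trigonometric polynomials, then
\eqref{eq:stable} follows by absorbing their indicators into $\Xi$. A
general $f$ is a limit in probability, in $H^s$, of such functions
$\tilde f$. We have
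$|T_n(f-\tilde f)|\le C\|T_n\|_{-s}\|f-\tilde f\|_{H^s}$ and
$\mu(|f-\tilde f|)\le C\mu(\T)\|f-\tilde f\|_{H^s}$. Tightness therefore
allows us to pass to the limit.
\end{proof}

\section{The convergent integral class}\label{sec:upper}

Let $H$ be as in Theorem \ref{thm:B}. For the rest of the paper put
\[
 m_j=3\cdot2^{2^j},\qquad t_j=\log\frac{m_j}{2\pi}\asymp2^j,\qquad
 \eta_j=\frac{H(j)}{\sqrt{t_j}},\qquad r_n=\frac{H(\vartheta_n)}{a_n}.
\]
For large $x\le y$ we have $1\le H(y)/H(x)\le(y/x)^{A_H}$. Hence
$\int^\infty dx/H(x)$ and $\sum_j1/H(j)$ converge together, and
\begin{equation}\label{eq:gauge}
 r_n\asymp\eta_j\qquad(m_{j-1}\le n\le m_{j+2}).
\end{equation}

\begin{proposition}\label{prop:upper}
If $\sum_j1/H(j)<\infty$, then almost surely $\widehat\mu(n)=o(r_n)$ as
$n\to\infty$.
\end{proposition}

\subsection{A maximal inequality}

\begin{lemma}\label{lem:max}
There is a constant $B\ge1$ such that, for all large $t$ with
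$2\pi e^t\in3\N$ and all $\eta>0$,
\[
 \Prob_t\Big(\max_{t^4e^t\le n\le e^{5t}}|\widehat\mu(n)|>7\eta\Big)
 \le C\Big(\frac{\Omega_t}\eta+e^{-t}\Big)
 \qquad\text{on }\{B\,\Omega_t\log t\le\eta\}.
\]
\end{lemma}

\begin{proof}
Let $U_l=\mu(\chi_l)$ and $\sigma=\eta/t^2$, and define
\[
 S(n)=\sum_l\mu(\chi_le_n)\1_{\{U_l\le\sigma\}},\qquad
 W=\sum_lU_l\1_{\{\sigma<U_l\le\eta\}} .
\]
In both sums, the terms in one residue class modulo $3$ are independent
under $\Prob_t$. We apply \eqref{eq:weak}, noting that
$\sum_lc_l=2\Omega_t$. It gives
\[
 \Prob_t\big(\max_lU_l>\eta\big)\le C\Omega_t/\eta,\qquad
 \E_tW\le C\Omega_t\log t,\qquad
 \operatorname{Var}_tW\le C\Omega_t\eta .
\]
For $B$ large we have $\E_tW\le\eta$, so
$\Prob_t(W>2\eta)\le C\Omega_t/\eta$ by Chebyshev's inequality.

The terms of $S(n)$ are bounded by $\sigma$, and their conditional variances
sum to at most $C\Omega_t\sigma\le C\eta\sigma$. Bernstein's inequality,
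applied to the real and imaginary parts in each class, gives
\[
 \Prob_t\big(|S(n)-\E_tS(n)|>\eta\big)\le12e^{-\eta/(C\sigma)}
 =12e^{-t^2/C}.
\]
If no $U_l$ exceeds $\eta$, then $|\widehat\mu(n)-S(n)|\le W$ for every $n$.
So, outside an event of conditional probability at most
$C(\Omega_t/\eta+e^{-t})$,
\begin{equation}\label{eq:concentration}
 |\widehat\mu(n)-\E_tS(n)|\le3\eta\qquad\text{for all }1\le n\le e^{5t}.
\end{equation}

Now fix $n\in[t^4e^t,e^{5t}]$. By \eqref{eq:coefficient}, the inequality
$|\widehat\mu(n)|\le\eta$ also fails with conditional probability at most
$C(\Omega_t/\eta+e^{-t})$. Both failure probabilities are $O(1/\log t)$, so
this inequality and \eqref{eq:concentration} hold together with positive
conditional probability. Since $\E_tS(n)$ is $\F_t$-measurable, it follows
that $|\E_tS(n)|\le4\eta$. Inserting this in \eqref{eq:concentration}
proves the lemma.
\end{proof}

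\subsection{Proof of Proposition \ref{prop:upper}}

The summable sequence $1/H(j)$ is eventually nonincreasing, so
$j/H(j)\to0$. Fix $\varepsilon,Q>0$. Since $\log t_j\asymp j$, for large $j$
Lemma \ref{lem:max} applies with $\eta=\varepsilon\eta_j$ on the event
$\{\sqrt{t_j}\,\Omega_{t_j}\le Q\}$. Its range of frequencies contains
$[m_{j+1},m_{j+2}]$. Thus
\[
 \Prob\Big(\sqrt{t_j}\,\Omega_{t_j}\le Q,\
 \max_{m_{j+1}\le n\le m_{j+2}}|\widehat\mu(n)|>7\varepsilon\eta_j\Big)
 \le\frac{CQ}{\varepsilon H(j)}+Ce^{-t_j}.
\]
Apply the Borel--Cantelli lemma for all integers $Q$ and rational
$\varepsilon$. Proposition \ref{prop:coarse}(iv) and \eqref{eq:gauge}
complete the proof.\qed

\section{The divergent integral class}\label{sec:lower}

Let $\chi_{j,l}$, $l\in\Z/m_j\Z$, be the tents at time $t_j$. For a finite
positive measure $\nu$ put $N_j(\nu)=\max_l\nu(\chi_{j,l})$.

\subsection{From heavy arcs to large coefficients}

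\begin{lemma}\label{lem:fejer}
If $\limsup_jN_j(\nu)/\eta_j=\infty$, then
$\limsup_{n\to\infty}|\widehat\nu(n)|/r_n=\infty$.
\end{lemma}

\begin{proof}
Let $q=m_j/3$. The nonnegative function
\[
 \Big(\frac{\sin(qx/2)}{q\sin(x/2)}\Big)^2
 =\frac1q\sum_{|n|<q}\Big(1-\frac{|n|}q\Big)e^{inx}
\]
exceeds $1/2$ for $|x|\le2\pi/m_j$, because there $q|x|/2\le\pi/3$. Every
tent is thus at most twice a translate of this function, and
\[
 N_j(\nu)\le\frac2q\sum_{|n|<q}|\widehat\nu(n)|
 \le4\max_{m_{j-1}\le n\le m_j}|\widehat\nu(n)|
 +12\,\nu(\T)\frac{m_{j-1}}{m_j}.
\]
Since $m_{j-1}/m_j=2^{-2^{j-1}}=o(\eta_j)$, the claim follows from
\eqref{eq:gauge}.
\end{proof}

\subsection{Recurrence of heavy arcs}

\begin{proposition}\label{prop:lower}
If $\sum_j1/H(j)=\infty$, then $\limsup_jN_j(\mu)/\eta_j=\infty$ almost
surely.
\end{proposition}

\begin{proof}
Since $w_t$ is continuous and positive, the event in question is unchanged
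when $\mu$ is replaced by $\mu^{(t)}$. It is therefore independent of every
$\F_t$ and has probability zero or one.

Put $L_j=H(j)\sum_{i\le j}1/H(i)$ and $\zeta_j=L_j/\sqrt{t_j}$. Then
$\zeta_j/\eta_j\to\infty$, and $\sum_j1/L_j=\infty$ by the Abel--Dini
theorem. Define
\[
 G_j=\Big\{\sqrt{t_j}\int_\T w_{t_j}\,dx\ge\frac1Q,\
 \sqrt{t_j}\,\Omega_{t_j}\le Q\Big\},\qquad
 \mathcal A_j=G_j\cap\{N_j(\mu)>\zeta_j\}.
\]
By $\mu(\T)>0$ and Proposition \ref{prop:coarse}(i), we can fix $Q$ so that
$\Prob(G_j)\ge1/2$ for large $j$. It suffices to show that infinitely many
$\mathcal A_j$ occur with positive probability. All scale indices below are
large.

\emph{One scale.}
On $G_j$, summing \eqref{eq:weak} and \eqref{eq:sharp} over the tents gives
\begin{gather}
 \sum_l\Prob_{t_j}(\mu(\chi_{j,l})>r)\le\frac C{r\sqrt{t_j}}
 \qquad(r>0),\label{eq:union}\\
 \sum_l\Prob_{t_j}(\mu(\chi_{j,l})>\zeta_j)
 \ge\frac{\kappa/Q-2Q\,\delta_2(L_j/Q)}{L_j}\ge\frac\kappa{2QL_j}.\notag
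\end{gather}
One residue class modulo $3$ carries at least a third of the last sum, and
its events are conditionally independent. Hence
\begin{equation}\label{eq:first}
 \Prob(\mathcal A_j)\ge\tfrac12\big(1-e^{-\kappa/(6QL_j)}\big)
 \ge\frac1{CL_j}.
\end{equation}

\emph{Two scales.}
Let $i<j$. Put $\widetilde\chi_l=\chi_{j,l-2}+\dots+\chi_{j,l+2}$ and
\[
 \mathcal B_l=\big\{N_i\big((1-\widetilde\chi_l)\mu\big)>\zeta_i/2\big\}
 \subset\{N_i(\mu)>\zeta_i/2\}.
\]
The supports of $\chi_{j,l}$ and $1-\widetilde\chi_l$ are at distance
$e^{-t_j}$. By (P1), $\mathcal B_l$ and $\mu(\chi_{j,l})$ are independent
given $\F_{t_j}$. If $N_j(\mu)\le\zeta_i/10$, then
$\mu(\widetilde\chi_l)\le\zeta_i/2$ for every $l$, so $\mathcal A_i$ implies
every $\mathcal B_l$. Using \eqref{eq:union} at both scales,
\begin{align*}
 \Prob(\mathcal A_i\cap\mathcal A_j)
 &\le\Prob\big(G_j,\,N_j(\mu)>\zeta_i/10\big)
 +\sum_l\Prob\big(G_i\cap G_j\cap\mathcal B_l,\
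 \mu(\chi_{j,l})>\zeta_j\big)\\
 &\le\frac C{\zeta_i\sqrt{t_j}}
 +\frac C{L_j}\,\Prob\big(G_i,\,N_i(\mu)>\zeta_i/2\big)
 \le\frac{C\,2^{(i-j)/2}}{L_i}+\frac C{L_iL_j}.
\end{align*}

Let $\Sigma_p=\sum_{j\le p}\Prob(\mathcal A_j)$. By \eqref{eq:first} and the
last bound, $\Sigma_p\to\infty$ and
$\sum_{i,j\le p}\Prob(\mathcal A_i\cap\mathcal A_j)\le
C(\Sigma_p+\Sigma_p^2)$. The Kochen--Stone lemma \cite{KS} now gives
\[
 \Prob(\mathcal A_j\text{ infinitely often})\ge\limsup_{p\to\infty}
 \frac{\Sigma_p^2}{\sum_{i,j\le p}\Prob(\mathcal A_i\cap\mathcal A_j)}>0 .
 \qedhere
\]
\end{proof}

\section{General smooth covariances}\label{sec:transfer}

\subsection{The coupling}

\begin{lemma}\label{lem:coupling}
On an extension of the space carrying $(X_t)$ there are a copy of $X^g$ and
a random smooth function $F>0$ such that $M_g=F\mu$.
\end{lemma}

\begin{proof}
By \eqref{eq:star}, $\Delta=K_g-K_*$ is smooth and symmetric on $\T^2$.
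Expand it in the real trigonometric basis as
$\sum_{p,q}\Delta_{pq}\,u_p\otimes u_q$. The numbers
$d_p=\sum_q|\Delta_{pq}|$ decay faster than every power, and
$|\sum_{p,q}\Delta_{pq}z_pz_q|\le\sum_pd_pz_p^2$ for real $(z_p)$. Hence
$S_-=\sum_pd_p\,u_p\otimes u_p$ and $S_+=S_-+\Delta$ are smooth covariances.

Take smooth centered Gaussian fields $Y_\pm$ with covariances $S_\pm$, with
$Y_+$ independent of $(X_t)$ and $Y_-$ independent of $X^g$. The fields
$X_\infty+Y_+$ and $X^g+Y_-$ have the same law in $H^{-1}(\T)$. By sampling
$(X^g,Y_-)$ from its conditional law given its sum, we can couple the two
constructions so that these sums coincide. Then $X^g=X_\infty+Y$, where
$Y=Y_+-Y_-$ is smooth.

The ratio of the densities in \eqref{eq:chaos} for $X^g$ and for $X_\infty$
converges uniformly, almost surely, to
$F(x)=\exp(\sqrt2Y(x)-\Delta(x,x))$. Theorem \ref{thm:construction} gives
$M_g=F\mu$.
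\end{proof}

\subsection{Proofs of the main results}

The statements depend only on the law of $X^g$, since $M_g$ is a limit in
probability of measurable functions of $X^g$. We may therefore work on the
space of Lemma \ref{lem:coupling}.

\begin{proof}[Proof of Theorem \ref{thm:A}]
By linearity, assume $\Xi\ge0$ and $\E\Xi=1$. Let
$P=\sum_{j\in J}\overline{\xi_j}e_j$. Then
$\sum_j\overline{\xi_j}a_nC_{g,n+j}=T_n(FP)$ and $\mu(|FP|)=M_g(|P|)$.
Proposition \ref{prop:random}, with $f=FP$, and \eqref{eq:limit} show that
under $\Xi\,d\Prob$ the characteristic function of
$(a_nC_{g,n+j})_{j\in J}$ converges to that of
$(\mathcal Z_{g,j})_{j\in J}$. Since $a_{n+j}/a_n\to1$, L\'evy's continuity
theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:functional}]
Choose $1<s'<s$. Multiplication by $F$ is bounded on $H^{-s'}$, so the
$H^{-s'}$ norms of $a_ne_nM_g=FT_n$ are tight by
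Proposition \ref{prop:random}. The embedding $H^{-s'}\subset H^{-s}$ is
compact. The laws under $\Xi\,d\Prob$ are therefore tight in $H^{-s}$, and
Theorem \ref{thm:A} identifies the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
As $C_{g,-n}=\overline{C_{g,n}}$, we only consider $n>0$. Suppose that the
integral converges. Write $F=\sum_pF_pe_p$, with rapidly decreasing
coefficients. Then
\[
 |C_{g,n}|=\Big|\sum_pF_p\,\widehat\mu(n+p)\Big|
 \le\Big(\sum_p|F_p|\Big)\max_{|p|\le n/2}|\widehat\mu(n+p)|
 +\mu(\T)\sum_{|p|>n/2}|F_p| .
\]
The first term is $o(r_n)$ by Proposition \ref{prop:upper} and
\eqref{eq:gauge}. The second is $O(1/n)=o(r_n)$.

Suppose that the integral diverges. Since $N_j(M_g)\ge(\min F)\,N_j(\mu)$,
Proposition \ref{prop:lower} and Lemma \ref{lem:fejer} give
$\limsup_n|C_{g,n}|/r_n=\infty$ almost surely.

The last assertions of the theorem follow from $0<M_g(\T)<\infty$ and a
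countable intersection of almost-sure events.
\end{proof}

\end{document}
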